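\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
{\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{rem}{Remark}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{On rational curves in blow-ups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N10, 14H50; Secondary 14N35, 14P05}
\keywords{Rational curves, Gromov-Witten invariants, Severi varieties,
real enumerative geometry}

\begin{abstract}
We determine which genus $0$ Gromov-Witten invariants of the plane blown
up at any number of points are non-zero. More generally, we solve the
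existence problem for irreducible nodal curves in all classes that are
negative against the canonical class. The curves are obtained by
smoothing chains of $(-2)$-spheres. The construction works over $\R$, and
produces as many real curves as there are complex ones in the logarithmic
scale.
\end{abstract}
\maketitle

We denote by $X_n$ the blow-up of $\C P^2$ at distinct points
$p_1,\ldots,p_n$, by $K$ its canonical class, by $L$ the class of a line,
and by $E_1,\ldots,E_n$ the exceptional curves. Given
$\beta=dL-\sum a_iE_i$ in $H_2(X_n;\Z)$, we set
$$c(\beta)=-K\cdot\beta=3d-\sum a_i\qquad\mbox{and}\qquad
p_a(\beta)=\frac{\beta^2-c(\beta)}{2}+1.$$
Adding points of multiplicity $0$ if necessary, we assume that $n\ge 3$.
Two classes are \emph{equivalent} if they are related by a sequence of
permutations of the $a_i$ and of quadratic transformations
$$\beta\longmapsto \beta+(d-a_1-a_2-a_3)(L-E_1-E_2-E_3).$$
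A non-zero class is \emph{standard} if
$$a_1\ge\cdots\ge a_n\ge 0\qquad\mbox{and}\qquad d\ge a_1+a_2+a_3.$$
A property holds on a \emph{general} $X_n$ if it holds for
$(p_1,\ldots,p_n)$ in a dense Zariski open set, which may depend on
$\beta$.

\medskip
When $c(\beta)\ge1$, let $N_\beta$ be the genus $0$ Gromov-Witten
invariant of $X_n$ in the class $\beta$ with $c(\beta)-1$ point
constraints. G\"ottsche and Pandharipande \cite{GP} proved that $N_\beta$
counts, with positive multiplicities, the rational curves in this class
through $c(\beta)-1$ general points of a general $X_n$. They also proved
that a general $X_n$ has no rational curve in a class with
$c(\beta)\le 0$. The numbers $N_\beta$ can be computed recursively
\cite{GP,Par}. However the recursion of \cite{GP} has terms of both
signs, and does not tell which of them vanish. Our first result answers
this question.

\begin{thm}\label{thm:existence}
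Let $\beta\in H_2(X_n;\Z)$ be a class with $c(\beta)\ge 1$. The following
are equivalent.
\begin{enumerate}
\item The invariant $N_\beta$ is non-zero.
\item On a general $X_n$, the system $|\beta|$ contains an integral curve.
\item The class $\beta$ is equivalent either to $E_n$, or to a standard
class which is not of the form $m(L-E_1)$ with $m\ge2$.
\item One has $p_a(\beta)\ge0$, and for every
$0\le\delta\le p_a(\beta)$, the system $|\beta|$ on a general $X_n$
contains an integral curve whose singularities are exactly $\delta$ nodes.
\end{enumerate}
\end{thm}

Together with \cite{GP}, this decides for all $d$ and $a_1,\ldots,a_n$
whether there is a rational plane curve of degree $d$ with multiplicities
$a_i$ at general points. The equivalence of $(2)$ and $(3)$ is classical,
see \cite{Har}. The content of the theorem is that $(3)$ implies $(1)$ and
$(4)$. Greuel, Lossen, and Shustin \cite{GLS} solved the existence problem
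for nodal curves on $X_n$ when $n\le 9$, and gave sufficient conditions
for larger $n$. To our knowledge, neither $(1)$ nor $(4)$ had been
characterized for $n\ge10$. We say nothing here about curves of positive
genus with $c(\beta)\le0$.

Theorem \ref{thm:existence} has the following symplectic consequence.

\begin{cor}\label{cor:symplectic}
Let $(X,\omega)$ be a symplectic $4$-manifold deformation equivalent to a
blow-up of $\C P^2$, and let $S\subset X$ be a connected embedded
symplectic surface with $c_1(X)\cdot[S]>0$. Then $N_{[S]}>0$. In
particular $S$ is homologous to an immersed symplectic sphere whose only
singularities are positive transverse double points.
\end{cor}

Suppose now that all points are real. The \emph{Welschinger sign} of a
real nodal rational curve is $+1$ if it has an even number of solitary
nodes, and $-1$ otherwise \cite{Wel}. Let $R_\beta$ be the largest integer
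with the following property: for all $(p_1,\ldots,p_{n+c(\beta)-1})$ in
some non-empty Euclidean open subset of $(\R P^2)^{n+c(\beta)-1}$, at
least $R_\beta$ real nodal rational curves of class $\beta$ and of sign
$+1$ in $X_n$ pass through the last $c(\beta)-1$ points. We have
$R_\beta\le N_\beta$.

\begin{thm}\label{thm:growth}
Suppose that $\beta$ satisfies the conditions of Theorem
\ref{thm:existence}, and that $\beta^2>0$. Then as $m\to\infty$,
$$\log N_{m\beta}=c(\beta)\,m\log m+O(m)\qquad\mbox{and}\qquad
\log R_{m\beta}=c(\beta)\,m\log m+O(m).$$
\end{thm}

Theorem \ref{thm:growth} applies in particular to all ample classes with
$c(\beta)\ge1$. Itenberg, Kharlamov, and Shustin \cite{IKS05} obtained the
first estimate under hypotheses that include the non-vanishing of
$N_\beta$. They conjectured that Welschinger invariants have the same
logarithmic growth. This is known for Del Pezzo surfaces
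\cite{IKS04,IKS15,Bru}. Theorem \ref{thm:growth} shows for every $n$ that
the curves of sign $+1$ can be as numerous as predicted. It does not prove
the conjecture, since we do not control the curves of sign $-1$.

\medskip
Our upper bound comes from the treatment by Brugall\'e and Puignau \cite{BP} of
the Abramovich-Bertram-Vakil formula \cite{AB,Vak}. They degenerate a
$4$-manifold along a $(-2)$-sphere. A limit curve is then a single
constrained component with rigid spheres attached, and the attaching data
can be chosen combinatorially. Each choice deforms in a unique way, so
real choices give real curves. Our construction of curves resembles
this mechanism.

For lower bounds we use a chain of
immersed $(-2)$-spheres, wound around a nodal cubic through all the points $p_i$.
The cubic itself is too negative when $n\ge10$. We correct this by
attaching exceptional curves to each copy of the cubic, until its class
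satisfies $c=0$. Chains covering a nodal curve were used by Bryan and Leung
\cite{BL} on elliptic surfaces. The idea of proving nodality by separating
the sheets of such a cover is due to Chen \cite{Chen}, and unramified
stable maps are used as in \cite{BHT,LL}.

\medskip
In Section \ref{sec:auxiliary} we define and count chains, state the
smoothing result, Theorem \ref{thm:smoothing}, and prove the upper bound.
Theorem \ref{thm:smoothing} is proved in Section \ref{sec:smoothing}. The
statements above are deduced in Section \ref{sec:applications}.

\section{Auxiliary results}\label{sec:auxiliary}

\subsection{Preliminaries}
Besides the results recalled above, we use the following facts from
\cite{GP}. The number $N_\beta$ only depends on the equivalence class of
$\beta$. It does not change if one adds a point of multiplicity $0$, nor,
when $c(\beta)\ge2$, a point of multiplicity $1$. It vanishes if $d>0$ and
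some $a_i$ is negative.

A quadratic transformation identifies the blow-ups at two general
configurations, and is real when the points are. Hence $R_\beta$, as well
as conditions $(2)$ and $(4)$ of Theorem \ref{thm:existence}, only depend
on the equivalence class of $\beta$.

A map $f:C\to X_n$ from a nodal curve is \emph{unramified} if it is locally
an embedding.

\begin{lemma}\label{lem:rigid}
Let $f:C\to X_n$ be an unramified stable map of genus $0$ such that
$c(f_*[C])=1$ and $H^0(C,f^*K)=0$. Then $f$ deforms in a unique way along
any small deformation of $(p_1,\ldots,p_n)$. The deformed maps are
unramified, and they are real if $f$ and the deformed points are real.
\end{lemma}
\begin{proof}
The normal sheaf of $f$ is the line bundle
$N=\omega_C\otimes f^*K^{-1}$. First order deformations of $f$ are given
by $H^0(C,N)$, and obstructions lie in $H^1(C,N)$, see \cite{GHS,BHT}. By
Serre duality $H^1(C,N)=0$. Since $N$ has degree $-1$, we also have
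$H^0(C,N)=0$. So the space of stable maps is \'etale over the space of
configurations at $f$. Being unramified is an open condition, and the last
claim follows from uniqueness.
\end{proof}

\subsection{Chains}
We set $L_{ij}=L-E_i-E_j$, and we denote by $\E$ the set of all classes
$E_i$ and $L_{ij}$. The classes $L_{ij}$ are called the \emph{lines} of
$\E$. Note that $c(e)=1$ for all $e\in\E$.

\begin{defi}
Let $\beta$ be a class with $c(\beta)=1$. A \emph{chain} for $\beta$ is a
sequence $(T_1,\ldots,T_k)$ of subsets of $\E$, with $k\ge1$, such that
the classes $\gamma_s=-K+\sum_{e\in T_s}e$ satisfy
$$c(\gamma_1)=\cdots=c(\gamma_{k-1})=0,\qquad c(\gamma_k)=1,\qquad
\gamma_1+\cdots+\gamma_k=\beta.$$
\end{defi}

The first two conditions mean that $|T_s|=n-9$ for $s<k$, and that
$|T_k|=n-8$. A class has finitely many chains, since $3k\le d$. An
immersed sphere in a class with $c=0$ has a normal bundle of degree $-2$,
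so $\gamma_1,\ldots,\gamma_{k-1}$ play the role of $(-2)$-spheres.

The following theorem is proved in Section \ref{sec:smoothing}. We call
\emph{crossing} a real node with two real branches.

\begin{thm}\label{thm:smoothing}
Suppose that $c(\beta)=1$, and that $\beta$ has $h$ chains. Then for all
$(p_1,\ldots,p_n)$ in some non-empty open subset of $(\R P^2)^n$, the
surface $X_n$ contains $h$ distinct real integral rational curves of class
$\beta$ whose only singularities are crossings.
\end{thm}

\subsection{Counting chains}

\begin{prop}\label{prop:chains}
Let $\beta$ be a standard class with $a_3\ge1$ and $r=c(\beta)-1\ge0$, and
let $M=3\lceil d/a_3\rceil$. Then the class
$\hat\beta=\beta-E_{n+1}-\cdots-E_{n+r}$ on $X_{n+r}$ has at least one
chain, and at least $r!/(M!)^{a_3}$ chains.
\end{prop}
\begin{proof}
Set $k=a_3$, and $a_i=1$ for $i>n$, so that $0\le a_i\le k$ for all
$i\ge3$. The integers
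$$y_0=d-a_1-a_2-a_3,\qquad y_1=a_1-k,\qquad y_2=a_2-k$$
are non-negative, and on $X_{n+r}$ we have
$$\hat\beta+kK=y_0L+y_1(L-E_1)+y_2(L-E_2)+\sum_{i\ge3}(k-a_i)E_i.$$
Let $i_1\le i_2\le\cdots\le i_A$ be the sequence in which each $i\ge3$
appears $a_i$ times. Its length is
$$A=3d-1-a_1-a_2=7k-1+3y_0+2y_1+2y_2.$$

Let $q=\max(k,y_0)$. For $1\le t\le y_0$, the indices $i_t$ and $i_{t+q}$
are distinct since $q\ge k$, and we form the line $L_{i_ti_{t+q}}$. This
uses $2y_0$ distinct positions of the sequence. Next we form $y_1$ lines
$L_{1i_t}$ and $y_2$ lines $L_{2i_t}$, using each time a new position $t$.
The value of $A$ shows that there are enough positions. Let $m_i\le a_i$
be the number of used positions carrying the index $i$. Then
$\hat\beta+kK$ is the sum of these $d-3k$ lines and of
$$\sum_{i\ge3}(k-a_i+m_i)E_i.$$
Each line involves an index $i\ge3$, so it occurs at most $m_i\le k$
times. Hence we have written $\hat\beta+kK$ as a sum of elements of $\E$,
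each occurring at most $k$ times. The number of terms is
$c(\hat\beta+kK)=1+k(n+r-9)$.

List these terms with the lines first, and with equal terms next to each
other. Deal them cyclically to $T_k,T_1,\ldots,T_{k-1},T_k,\ldots$. No set
receives the same class twice, and we obtain a chain. Each $T_s$ contains
at most $\lceil (d-3k)/k\rceil$ lines, so
$\gamma_s\cdot L\le\lceil d/k\rceil$.

For all $s$ and $i$ we have $\gamma_s\cdot E_i\ge0$, and
$$\sum_i\gamma_s\cdot E_i=3\,\gamma_s\cdot L-c(\gamma_s)\le M.$$
Since $\hat\beta\cdot E_i=1$ for $i>n$, there is a unique $s(i)$ with
$\gamma_{s(i)}\cdot E_i=1$. The fibers of the map $i\mapsto s(i)$ have at
most $M$ elements. Permuting the last $r$ points transforms chains for
$\hat\beta$ into chains for $\hat\beta$, and produces at least $r!/(M!)^k$
distinct such maps.
\end{proof}

\begin{exa}
Let $\beta=10L-3(E_1+\cdots+E_9)-2E_{10}$. Then $c(\beta)=1$ and
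$\beta+3K=L_{34}+E_3+E_4+E_{10}$. The proof gives the chain
$T_1=\{E_3\}$, $T_2=\{E_4\}$, $T_3=\{L_{34},E_{10}\}$.
\end{exa}

\subsection{Colliding two points}
Let $\alpha=E_i-E_j$. This is the class of a $(-2)$-curve when $p_j$ is
infinitely near to $p_i$. By \cite[Proposition 17 and Corollary 18]{BP}
(numbered as in the arXiv version), there are integers
$N^\alpha_\gamma\ge0$, counting curves relative to this $(-2)$-curve, such
that
\begin{equation}\label{eq:ABV}
N_\beta=\sum_{t\ge0}\binom{\beta\cdot\alpha+2t}{t}N^\alpha_{\beta-t\alpha}
\end{equation}
whenever $d>0$, $c(\beta)\ge1$, and $\beta\cdot\alpha\ge0$. In particular
$N^\alpha_\beta\le N_\beta$ for such classes.

\begin{prop}\label{prop:upper}
If $d>0$, $c(\beta)\ge1$, and all $a_i$ are non-negative, then
$$N_\beta\le\frac{N_{dL}}{a_1!\cdots a_n!}.$$
\end{prop}
\begin{proof}
Suppose that $a_i\ge a_j$, and let $\beta'=\beta-a_j\alpha$. This class
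has multiplicities $a_i+a_j$ and $0$ at $p_i$ and $p_j$. For $t\ge1$ the
class $\beta'-t\alpha$ has a negative multiplicity, so
$N^\alpha_{\beta'-t\alpha}=0$. Hence $N^\alpha_{\beta'}=N_{\beta'}$ by
\eqref{eq:ABV}. Keeping only the term $t=a_j$ in \eqref{eq:ABV}, we get
$$N_\beta\ge\binom{a_i+a_j}{a_j}N_{\beta'}.$$
Now start from the class of degree $d$ with $\sum a_i$ points of
multiplicity $1$, whose invariant is $N_{dL}$, and merge the points one at
a time. Creating a point of multiplicity $a$ contributes the factor $a!$.
\end{proof}

\section{Smoothing chains of $(-2)$-spheres}\label{sec:smoothing}

We fix a chain $(T_1,\ldots,T_k)$ for $\beta$. We associate a rigid stable
map to it in Section \ref{sec:map}, and compute a deformation of this map
to first order in Section \ref{sec:first order}. In Section
\ref{sec:separate} we choose the points so that the first order terms are
in general position. The proof of Theorem \ref{thm:smoothing} is completed
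in Section \ref{sec:proof smoothing}.

\subsection{The stable map of a chain}\label{sec:map}
Let $D$ be the cubic with equation $F=x_0x_1x_2-x_0^3+x_1^3=0$. It is
parametrized by
$$\nu(z)=[z:z^2:1-z^3],$$
and $\nu(0)=\nu(\infty)$ is a crossing. Three smooth points of $D$ are
collinear if and only if the product of their parameters is $1$.

Let $X$ be the blow-up of $\C P^2$ at the points $p_i=\nu(z_i)$, with
$z_i\in\R^*$. We still denote by $D$ the strict transform of the cubic,
which is an anticanonical curve. For general $z_i$, each $e\in\E$ is
realized by an exceptional curve, and the union of $D$ and of all these
curves is nodal. We assume this from now on. The curve $e$ meets $D$ at a
single point, whose parameter is
$$z_e=z_i\quad\mbox{if }e=E_i,\qquad\qquad
z_e=\frac1{z_iz_j}\quad\mbox{if }e=L_{ij}.$$

Take $k$ copies $\Sigma_1,\ldots,\Sigma_k$ of $\C P^1$, called
\emph{sheets}, and map each of them to $D$ by $\nu$. Glue
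$\infty\in\Sigma_s$ to $0\in\Sigma_{s+1}$ for $s<k$. For each $e\in T_s$,
glue a copy of $e$, called a \emph{tooth}, to the point
$z_e\in\Sigma_s$. We obtain a real stable map $f_0:C_0\to X$ of genus $0$
and of class $\beta$. It is unramified, since the two branches at each
node of $C_0$ have transverse images.

\begin{lemma}\label{lem:H0}
One has $H^0(C_0,f_0^*K)=0$.
\end{lemma}
\begin{proof}
The bundle $f_0^*K$ has degree $-1$ on each tooth, and degree $n-9$ on
each sheet. A section vanishes on all teeth. It thus has $n-8$ zeros on
$\Sigma_k$, and vanishes on this sheet. If it vanishes on $\Sigma_{s+1}$,
then it vanishes at $\infty\in\Sigma_s$ and at $n-9$ other points of
$\Sigma_s$, hence on $\Sigma_s$.
\end{proof}

\subsection{First order deformation}\label{sec:first order}
For $\tau$ in a small disk $\Delta$, let $D_\tau$ be the cubic with
equation $F=\tau x_2^3$. Choose points $p_i(\tau)\in D_\tau$ depending
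holomorphically on $\tau$, real for real $\tau$, with $p_i(0)=p_i$.
Blowing them up gives a family $\mathcal X\to\Delta$ with fibers $X^\tau$.
The polynomial $F-\tau x_2^3$ induces a section $\sigma$ of the line
bundle $\mathcal L=\OO(3L-\sum E_i)$ on $\mathcal X$. It cuts out the
strict transforms of the cubics, still denoted by $D_\tau$.

By Lemmas \ref{lem:rigid} and \ref{lem:H0}, the map $f_0$ extends to a
family $f:\mathcal C\to\mathcal X$ of unramified maps
$f_\tau:C_\tau\to X^\tau$. The section $f^*\sigma$ vanishes on the sheets
of $C_0$. Hence in a neighborhood of the complement of the teeth in $C_0$,
we can write
$$f^*\sigma=\tau v$$
with $v$ a holomorphic section of $f^*\mathcal L$. Let $v_s$ be its
restriction to $\Sigma_s$. This is a section of $\nu^*\mathcal L$, defined
away from the points $z_e$ with $e\in T_s$. We describe $f_\tau$ in terms
of the $v_s$ in three kinds of regions.

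\medskip
\noindent(A) \emph{Near a smooth point of $D$ lying on no curve of $\E$.}
Choose coordinates $(\xi,\eta,\tau)$ on $\mathcal X$ and a local frame of
$\mathcal L$ in which $\sigma=\eta$. The sheet $\Sigma_s$ deforms to a
graph $\eta=\tau u_s(\xi,\tau)$, where $u_s$ is holomorphic and
$u_s(\xi,0)=v_s$.

\medskip
\noindent(B) \emph{Near a curve $e\in\E$.}
This curve deforms to exceptional curves $e_\tau\subset X^\tau$, which we
contract simultaneously. Since $D_\tau\cdot e_\tau=1$, there are
coordinates $(\xi,\eta,\tau)$ on the contracted family in which $e_\tau$
is mapped to $\xi=\eta=0$, and $D_\tau$ to $\eta=0$. Near $D\cap e$ we
have $\sigma=\eta/\xi$ in a suitable frame.

Let $Z_s\subset C_0$ be the tooth of $\Sigma_s$ covering $e$ if
$e\in T_s$, and the point $z_e\in\Sigma_s$ otherwise. The map
$(\xi\circ f,\tau)$ sends a suitable neighborhood of $Z_s$ in $\mathcal C$
properly onto a bidisk. It has degree one and connected fibers. So
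$\eta\circ f$ descends to a holomorphic function on the bidisk, which
vanishes for $\tau=0$. In other words, after contraction the image of this
neighborhood is a graph
$$\eta=\tau u_s(\xi,\tau),\qquad\mbox{with}\qquad u_s(\xi,0)=\xi v_s.$$
In particular $v_s$ has at most a simple pole at $z_e$.

If $e\notin T_s$, the graph passes through the origin for all $\tau$, so
$u_s$ is divisible by $\xi$. The same holds if $e\in T_s$ and the node
joining the tooth to $\Sigma_s$ persists for all $\tau$, since the tooth
then deforms to $e_\tau$. Hence this node is smoothed as soon as $v_s$ has
a pole at $z_e$.

\medskip
\noindent(C) \emph{Near the node of $D$.}
We trivialize $\mathcal L$ by $x_2^3$, and choose coordinates $(x,y)$ in
which $\sigma=xy-\tau$. Then $v$ becomes a function, and for $\tau\ne0$ it
is the pull-back of $(xy-\tau)/\tau$. For $0<s<k$, let $b_s$ be its value
at the node joining $\Sigma_s$ to $\Sigma_{s+1}$.

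Suppose that a branch of $D$ deforms to a graph, say
$y=\tau g(x,\tau)$. Then $v=xg-1$ on this graph, and $v$ equals $-1$ at
the origin. This applies to the smooth points $0\in\Sigma_1$ and
$\infty\in\Sigma_k$ of $C_0$, and we set $b_0=b_k=-1$. It also shows that
the node joining $\Sigma_s$ to $\Sigma_{s+1}$ is smoothed as soon as
$b_s\ne-1$. For all $s$, the values of $v_s$ at $0$ and $\infty$ are
$b_{s-1}$ and $b_s$.

\medskip
These conditions determine the sections $v_s$. We identify sections of
$\nu^*\OO(3L)$ with polynomials in $z$ of degree at most $9$, and sections
of $\nu^*\mathcal L$ with those vanishing at all $z_i$. We write
accordingly
$$v_s=\psi_s(z)\prod_{i=1}^n(1-z/z_i).$$

\begin{lemma}\label{lem:formula}
For $s<k$, one has
$$\psi_s=\frac{b_{s-1}}{\prod_{e\in T_s}(1-z/z_e)}\qquad\mbox{and}\qquad
b_s=b_{s-1}\frac{\prod_{e\in T_s}z_e}{\prod_i z_i}.$$
Moreover
$$\psi_k=\frac{b_{k-1}(1-z/z_*)}{\prod_{e\in T_k}(1-z/z_e)},
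\qquad\mbox{where}\qquad
z_*=-b_{k-1}\frac{\prod_{e\in T_k}z_e}{\prod_i z_i}.$$
\end{lemma}
\begin{proof}
By (B), the section $v_s$ is a holomorphic section of
$\nu^*\mathcal L(\sum_{e\in T_s}z_e)$. This bundle has degree $0$ if
$s<k$, and degree $1$ if $s=k$. Since $\nu^*x_2^3=(1-z^3)^3$, the values
of $v_s$ at $0$ and $\infty$ in the trivialization of (C) are $\psi_s(0)$
and $-\lim_{z\to\infty}z^{-9}v_s$. The formulas for $s<k$ follow by
induction from $b_0=-1$. The section $v_k$ vanishes neither at $0$ nor at
$\infty$, so its unique zero $z_*$ lies in $\C^*$. The condition $b_k=-1$
gives the value of $z_*$.
\end{proof}

\subsection{Separating the sheets}\label{sec:separate}
We now take $z_i=\lambda\zeta_i$, where $\zeta_1,\ldots,\zeta_n$ are fixed
general real numbers and $\lambda$ is a large real number. The genericity
assumption of Section \ref{sec:map} holds for all but finitely many
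$\lambda$. We write $A\asymp B$ if $|A/B|$ and $|B/A|$ remain bounded as
$\lambda\to\infty$, and $A\gg B$ if $B/A$ tends to $0$.

\begin{lemma}\label{lem:separate}
For $\lambda$ large enough, the following hold.
\begin{enumerate}
\item The numbers $b_0,\ldots,b_{k-1}$ are distinct, and $z_*$ is distinct
from all $z_e$.
\item If $s\ne t$, all solutions of $\psi_t/\psi_s=1$ are simple and real,
and none of them is $0$, $\infty$, or one of the $z_e$.
\item No point satisfies $\psi_t/\psi_s=\psi_u/\psi_s=1$ with $s,t,u$
distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $z_e\asymp\lambda^{-2}$ if $e$ is a line, and $z_e\asymp\lambda$
otherwise. Let $l_s$ be the number of lines in $T_s$. Lemma
\ref{lem:formula} gives
$$b_s\asymp b_{s-1}\lambda^{-9-3l_s}\quad\mbox{for }0<s<k,
\qquad\mbox{and}\qquad z_*\asymp b_{k-1}\lambda^{-8-3l_k}.$$
This proves $(1)$.

Fix $\theta>0$ so small that the disks
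$U_e=\{|z-z_e|\le\theta|z_e|\}$, for $e\in\E$, are disjoint for large
$\lambda$ and do not contain $0$ or $z_*$. On $\partial U_e$, the factor
$1-z/z_{e'}$ is of order $\lambda^3$ if $e'$ is a line and $e$ is not, and
of order $1$ in all other cases. The factor $1-z/z_*$ is of order
$z_e/z_*$. Hence, uniformly on $\partial U_e$ and for $s<k$, we have
$$\begin{array}{lll}
\psi_s\asymp b_{s-1}, & \psi_k\asymp\lambda^{6+3l_k}
  & \mbox{if $e$ is a line,}\\[3pt]
\psi_s\asymp b_{s-1}\lambda^{-3l_s},\quad & \psi_k\asymp\lambda^{9}
  & \mbox{otherwise.}
\end{array}$$
In both cases we get
$$\psi_k\gg\psi_1\gg\psi_2\gg\cdots\gg\psi_{k-1}
\qquad\mbox{on }\partial U_e.$$
We order the sheets accordingly, as
$k\succ1\succ2\succ\cdots\succ k-1$.

Let $s\succ t$, and let $\rho=\psi_t/\psi_s$. The values of $\rho$ at $0$
and $\infty$ are $b_{t-1}/b_{s-1}$ and $b_t/b_s$, and they differ from $1$
by $(1)$. The poles of $\rho$ are simple. They are the points $z_e$ with
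$e\in T_t\setminus T_s$, together with $z_*$ if $s=k$. We have $|\rho|<1$
on $\partial U_e$, so $1-\rho$ has as many zeros as poles in $U_e$. Thus
the equation $\rho=1$ has exactly one solution in $U_e$ if
$e\in T_t\setminus T_s$, and none otherwise. In the first case the
solution is not $z_e$, which is a pole.

The total number of solutions is the number of poles of $\rho$. So outside
the disks there is no solution if $s\ne k$, and exactly one if $s=k$. All
these counts are with multiplicity, in regions invariant under complex
conjugation. This proves $(2)$.

Finally suppose that a point contradicts $(3)$. We may assume that
$s\succ t\succ u$. Since $t\ne k$, the equation $\psi_u/\psi_t=1$ forces
this point to lie in a disk $U_e$ with $e\in T_u\setminus T_t$. The
equation $\psi_t/\psi_s=1$ then forces $e\in T_t\setminus T_s$, which is a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smoothing}}\label{sec:proof smoothing}
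Fix $\lambda$ so that Lemma \ref{lem:separate} holds for all chains for
$\beta$, and let $\tau\ne0$ be small and real. By Lemmas \ref{lem:formula}
and \ref{lem:separate}$(1)$, each $v_s$ has a pole at $z_e$ for every
$e\in T_s$, and $b_s\ne-1$ for $0<s<k$. By (B) and (C), all nodes of $C_0$
are smoothed. Hence $f_\tau$ is a real immersion of $\C P^1$.

Let $P$ be a point of $f_0(C_0)$. Near $P$, the image of $f_\tau$ is a
union of embedded pieces, one for each point of $f_0^{-1}(P)$. By
compactness, it is enough to prove that each $P$ has a neighborhood in
which these pieces only meet at crossings for small $\tau$.

\begin{itemize}
\item \emph{The point $P$ is the node of $D$.} By (C), the function
$(xy-\tau)/\tau$ is close to $b_0,\ldots,b_k$ on the respective pieces.
These values are distinct, except for $b_0=b_k$. So only the pieces coming
from $0\in\Sigma_1$ and $\infty\in\Sigma_k$ can meet. They are small
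deformations of the two real branches of $D$, and form one crossing.

\item \emph{The point $P$ is a smooth point of $D$ lying on no curve of
$\E$.} The pieces are the graphs of the functions $\tau u_s$ from (A). By
Lemma \ref{lem:separate}, at most one pair of sections $v_s,v_t$ agree at
$P$. In this case $P$ is real and is a simple zero of $v_s-v_t$. The two
corresponding graphs form one crossing, and all other pairs of graphs are
disjoint.

\item \emph{The point $P$ lies on a curve $e\in\E$.} We first show that
the $k$ pieces described in (B) are pairwise disjoint near $e$. Let
$s\ne t$, and recall that $\psi_t/\psi_s\ne1$ at $z_e$. If $e$ belongs to
$T_s$ or to $T_t$, then $u_s(0,0)\ne u_t(0,0)$, and the two graphs are
disjoint. Otherwise $u_s/\xi$ and $u_t/\xi$ are holomorphic and take
distinct values at $(0,0)$. So the strict transforms of the two graphs are
disjoint.

If $P$ lies on no other curve of $\E$, there is therefore no singularity
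near $P$. Otherwise $P$ is a real transverse intersection point of exactly
two curves $e$ and $e'$ of $\E$, and $P\notin D$. The pieces near $P$ are
pairwise disjoint deformations of $e$, and pairwise disjoint deformations
of $e'$. They only meet at crossings.
\end{itemize}

Thus $f_\tau(C_\tau)$ is a real integral rational curve whose only
singularities are crossings, and $f_\tau$ is its normalization.

The map $f_0$ determines the chain, since $\Sigma_1$ is the only sheet on
which $0$ is not a node of $C_0$. So distinct chains give distinct stable
maps $f_0$, and hence distinct curves for small $\tau$. By Lemma
\ref{lem:rigid}, these curves persist for all real configurations close to
$(p_1(\tau),\ldots,p_n(\tau))$, and their singularities remain crossings.
\qed

\begin{rem}
The proof locates all the nodes, which provides a check. Take the chain of
the example following Proposition \ref{prop:chains}. There is one crossing
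at the node of $D$. The pairs of sheets $3\succ1$, $3\succ2$, and
$1\succ2$ give $2$, $2$, and $1$ crossings. The tooth $L_{34}$ meets the
teeth $E_3$ and $E_4$. The total is $8$, which equals $p_a(\beta)$.
\end{rem}

\section{Rational curves on rational surfaces}\label{sec:applications}

\subsection{Standard classes}

\begin{lemma}\label{lem:reduction}
Suppose that $\beta\ne0$, and that all classes equivalent to $\beta$ have
a non-negative degree and non-negative multiplicities. Then $\beta$ is
equivalent to a standard class.
\end{lemma}
\begin{proof}
Choose an equivalent class of minimal degree, with
$a_1\ge\cdots\ge a_n$. A quadratic transformation does not lower its
degree, so $d\ge a_1+a_2+a_3$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\beta$ be a standard class with $c(\beta)\ge1$, which is not a
multiple of $L-E_1$. Then $R_\beta\ge1$, and
$$\log R_{m\beta}\ge c(\beta)\,m\log m-O(m).$$
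\end{prop}
\begin{proof}
Suppose first that $a_3\ge1$. We apply Theorem \ref{thm:smoothing} to the
class $\hat\beta$ of Proposition \ref{prop:chains}. The curves obtained
have intersection number $1$ with each of $E_{n+1},\ldots,E_{n+r}$.
Contracting these exceptional curves creates no singularity. We get real
rational curves of class $\beta$ through $r$ points of $X_n$. They have no
solitary node, so their sign is $+1$. Hence $R_\beta\ge1$. The integer $M$
is the same for all multiples of $\beta$, so the same argument gives
$$R_{m\beta}\ge\frac{(m\,c(\beta)-1)!}{(M!)^{ma_3}}.$$
The estimate follows from Stirling's formula.

If $a_3=0$, then $\beta$ is the pull-back of an ample class on $\C P^2$,
on $\C P^1\times\C P^1$, or on the blow-up of $\C P^2$ at one or two
points. For an ample class $\beta$ on one of these toric surfaces, the
Welschinger invariant $W_\beta$ with real points is positive, and
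$\log W_{m\beta}=c(\beta)\,m\log m+O(m)$ by \cite{IKS03,IKS04}. We
conclude since $R_{m\beta}\ge W_{m\beta}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}
Condition $(1)$ implies $(2)$ by \cite{GP}, and $(4)$ clearly implies
$(2)$.

Assume $(2)$. Every class equivalent to $\beta$ then contains an integral
curve on a general $X_n$. Such a class either is one of the $E_i$, or has
a positive degree and non-negative multiplicities. By Lemma
\ref{lem:reduction}, the class $\beta$ is equivalent to $E_n$ or to a
standard class. The system $|m(L-E_1)|$ has no integral member if
$m\ge2$, so $(3)$ holds.

Assume $(3)$. Conditions $(1)$ and $(4)$ are clear for $E_n$ and for
$L-E_1$. So we may suppose that $\beta$ is as in Proposition
\ref{prop:lower}, and we get $N_\beta\ge R_\beta\ge1$. The configurations
$(p_1,\ldots,p_n)$ for which $|\beta|$ contains an integral nodal rational
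curve form a constructible set. This set contains a non-empty open subset
of $(\R P^2)^n$, so it contains a dense Zariski open set. Such a curve $C$
has $p_a(\beta)$ nodes. Since $K\cdot C<0$, these nodes can be smoothed
independently \cite{Tan}. This proves $(4)$. \qed

\subsection{Proof of Corollary \ref{cor:symplectic}}
Let $\beta=[S]$, and let $g$ be the genus of $S$. Blowing up points away
from $S$ does not change $N_\beta$, so we may assume that $n\ge3$. By the
adjunction formula we have $\beta^2=c(\beta)+2g-2\ge-1$. If equality
holds, then $S$ is an exceptional sphere and $N_\beta=1$.

Otherwise $\beta^2\ge0$. Choose a tame almost complex structure $J$ for
which $S$ is $J$-holomorphic. Then $S$ has a non-negative intersection
with every $J$-holomorphic curve. The classes equivalent to $L$ or to
$E_n$ have non-zero Gromov-Witten invariants, so they are realized by
$J$-holomorphic stable maps. Hence Lemma \ref{lem:reduction} applies to
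$\beta$. Since $p_a(m(L-E_1))=1-m$ and $p_a(\beta)=g\ge0$, condition $(3)$
of Theorem \ref{thm:existence} holds, and $N_\beta>0$.

For a generic tame almost complex structure on $X$, the curves counted by
$N_\beta$ are immersed spheres with positive transverse double points, see
\cite{McS,Wel}. \qed

\subsection{Proof of Theorem \ref{thm:growth}}
Since $\beta^2>0$, we may assume that $\beta$ is as in Proposition
\ref{prop:lower}, which gives the lower bound for $R_{m\beta}$. By
\cite{DI}, there is a constant $B$ such that $N_{dL}\le B^d(3d-1)!$ for
all $d\ge1$. Proposition \ref{prop:upper} then gives
$$\log N_{m\beta}\le\log(3md)!-\sum_i\log(ma_i)!+O(m)
=c(\beta)\,m\log m+O(m).$$
Both estimates now follow from $R_{m\beta}\le N_{m\beta}$. \qed

\end{document}
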